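# A short proof of the limit theorems for the capacity of the range on $\mathbb Z^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah, Schapira and Sousi proved a strong law and a non-Gaussian limit theorem for the capacity of the range of simple random walk on $\mathbb Z^4$. We give a short proof of both from textbook facts, using no estimate on intersection or non-intersection probabilities of random walks. The key observation is that the law of large numbers forces the equilibrium measure of the range to be asymptotically uniform in time.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^4$ started at $0$, and let $R_n=\{S_0,\dots,S_n\}$. The equilibrium measure and the capacity of a finite set $A$ are
$$e_A(x)=\mathbf 1_A(x)\,P_x(S_k\notin A\text{ for all }k\ge1),\qquad \operatorname{Cap}A=\sum_x e_A(x).$$
Put $C_n=\operatorname{Cap}R_n$ and $c_n=EC_n$.

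Let $\beta$ be standard Brownian motion in $\mathbb R^4$, and let $G(x)=1/(2\pi^2|x|^2)$, with $G(0)=\infty$. Let $\mathcal D_k$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-k}$. Write $I^-,I^+$ for the closed halves of $I$, and define
$$X(I)=2\int_{I^-}\!\int_{I^+}G(\beta_s-\beta_t)\,dt\,ds,\qquad \gamma=\sum_{k\ge0}\sum_{I\in\mathcal D_k}\big(X(I)-EX(I)\big).\tag{1}$$
This is the definition in [ASS19] of $\gamma_G([0,1]^2)$, the centred version of $\int_0^1\!\int_0^1G(\beta_s-\beta_t)\,ds\,dt$.

**Theorem.**

**(a)** Almost surely, $\dfrac{\log n}{n}\,C_n\to\dfrac{\pi^2}{8}$.

**(b)** The series (1) converges in $L^2$, and
$$\frac{(\log n)^2}{n}(C_n-c_n)\longrightarrow-\frac{\pi^4}{4}\gamma$$
in law. The convergence holds in $L^2$ under any coupling as in (F3) below. In particular,
$$\frac{(\log n)^4}{n^2}\operatorname{Var}C_n\to\frac{\pi^8}{16}E\gamma^2.$$

**(c)** $Ee^{\lambda\gamma}=\infty$ for some real $\lambda$. Hence $\gamma$ is neither constant nor Gaussian.

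### Previous work

The asymptotics of $c_n$ were deduced in [ASS18] from Lawler's sharp non-intersection estimate for three walks [La]. Chang [Ch] proved the weak law. The theorem above, apart from the formulation under a coupling, is due to Asselah, Schapira and Sousi [ASS19].

Following Le Gall's treatment of the planar range [LG86], they split the path dyadically. The difficulty lies in the cross term
$$\chi(A,B)=\operatorname{Cap}A+\operatorname{Cap}B-\operatorname{Cap}(A\cup B).$$
To find its limit, they extend Lawler's estimate to walks with a prescribed endpoint, localise and decouple the escape events, compute all joint moments, and verify Carleman's condition.

Later work gives laws of the iterated logarithm [DO] and moderate deviations [AO, AP]. It also treats the cross term through the escape probabilities of individual sites. I know of no earlier proof of (b) that avoids such an analysis.

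### What is new

The contribution is the proof. Three observations replace all the steps just listed, as well as Lawler's estimate itself.

1. The cross term is the measure of an intersection of two sets of paths. Its moments are therefore controlled by its mean, which obeys a simple recursion (Section 4).
2. A piece of the path carries equilibrium mass at most its own capacity. By the law of large numbers, these upper bounds asymptotically add up to the total mass, so they are all sharp (Section 6).
3. This gives a pathwise lower bound for the cross term. Its expectation matches the upper bound from the recursion, which forces convergence (Section 6).

Several ideas are borrowed, though their proofs are included. The dyadic scheme is from [LG86, ASS19]. Lemma 1 is a variant of the decomposition in [ASS19], and its upper bound appears in [AS]. Lemma 4 adapts the argument of Le Gall and Rosen for intersections of ranges [LR, Lemma 3.1]. Estimating capacity by sums of Green's functions, as in Lemma 2, is classical; see [La] and [DO, Section 2]. The last step of (c) follows [LG94, ASS19].

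### Standard facts used

Let $p_k(x)=P(S_k=x)$ and $g=\sum_{k\ge0}p_k$. For finitely supported measures, write
$$g\mu(x)=\sum_y g(x-y)\mu(y),\qquad \langle\mu,\mu'\rangle=\sum_x\mu(x)\,g\mu'(x).$$
This form is symmetric, and it is positive semidefinite because $g$ has nonnegative Fourier transform. For real $t$, put $S_t=S_{\lfloor t\rfloor}$. We use the following facts; see [LL] for (F1) and (F2).

**(F1) Local limit theorem and Green's function.** Uniformly over $x$ with the parity of $k$,
$$p_k(x)=\frac{8}{\pi^2k^2}e^{-2|x|^2/k}+o(k^{-2}),$$
and $p_k(x)=0$ for other $x$. Also $0<g<\infty$, and $g(x)\sim4G(x)$ as $|x|\to\infty$.

**(F2) Last-exit formula.** $ge_A(x)=P_x(S_k\in A\text{ for some }k\ge0)$. In particular, $ge_A=1$ on $A$.

**(F3) Donsker's theorem with Skorokhod's representation.** One can couple $\beta$ with copies of the walk, one for each $n$ and all denoted $S$, so that almost surely
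$$\sup_{t\le1}\big|2S_{nt}/\sqrt n-\beta_t\big|\to0.$$

**(F4) Small balls.** For some constant $C$ and all $0<r\le1$, $P(\sup_{t\le1}|\beta_t|\le r)\ge e^{-C/r^2}$.

Since $Eg(z+S_k)=\sum_{j\ge k}p_j(z)$, fact (F1) gives
$$q_k:=\sup_z Eg(z+S_k)\sim Eg(S_k)\sim\frac4{\pi^2k}.\tag{2}$$
Throughout, $\ell_n=\frac8{\pi^2}\log n$, and $\lesssim$ denotes inequality up to a constant factor.

## 2. The cross term as an intersection

Directly from the definition,
$$A\subset B\quad\Longrightarrow\quad e_B\le e_A\ \text{ on }A.\tag{3}$$

Let $W_A$ be the set of infinite paths that visit $A$. For a finite set $\Lambda$, consider the finite measure on paths $\nu_\Lambda=\sum_x e_\Lambda(x)P_x$, familiar from random interlacements [Sz]. If $A\subset\Lambda$, two applications of (F2) give
$$\nu_\Lambda(W_A)=\langle e_\Lambda,e_A\rangle=\operatorname{Cap}A.$$
Since $W_{A\cup B}=W_A\cup W_B$, it follows that
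$$\chi(A,B)=\nu_\Lambda(W_A\cap W_B)\qquad\text{whenever }A,B\subset\Lambda.\tag{4}$$
Thus capacity is increasing, and $\chi$ is nonnegative, increasing and subadditive in each argument.

**Lemma 1.** Write $e_{A\cup B}=\alpha+\alpha'$, where $\alpha$ and $\alpha'$ are nonnegative measures carried by $A$ and $B$ respectively. Then
$$2\langle\alpha,\alpha'\rangle\le\chi(A,B)\le2\langle e_A,e_B\rangle.$$

*Proof.* Take $\Lambda=A\cup B$ in (4). A path that starts in one of the two sets only needs to visit the other, so (F2) gives
$$\chi(A,B)=\langle\alpha,e_B\rangle+\langle\alpha',e_A\rangle.$$
By (3), $\alpha\le e_A$ and $\alpha'\le e_B$. Both bounds follow. ∎

## 3. The mean

**Lemma 2.** $c_n\sim n/\ell_n$.

*Proof.* Let $\mu=\sum_{k=0}^n\delta_{S_k}$ and $e=e_{R_n}$. By (F2), $\langle e,\mu\rangle=n+1$ and $\langle e,e\rangle=C_n$. By (2), $E\langle\mu,\mu\rangle\sim n\ell_n$. The Cauchy–Schwarz and Jensen inequalities give the lower bound
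$$c_n\ge\frac{(n+1)^2}{E\langle\mu,\mu\rangle}\sim\frac n{\ell_n}.$$

For the upper bound, fix $\theta\in(0,\frac12)$ and let $U_m=\sum_{0<j<m}g(S_j)$. We show below that
$$P\big(U_m\le(1-2\theta)\ell_m/2\big)\lesssim m^{-2\theta^3}.\tag{5}$$
Take $m=\lfloor n/\log^2n\rfloor$, and call $k\le n$ *bad* if $g\mu(S_k)\le(1-2\theta)\ell_m$. For $m\le k\le n-m$, looking forwards and backwards from time $k$ shows that $g\mu(S_k)$ is at least the sum of two copies of $U_m$. So the number $N$ of bad times satisfies
$$EN\lesssim m+nm^{-2\theta^3}=o(n/\ell_n).$$
Using $e\le1$ at the sites visited at bad times, we get
$$C_n\le N+\frac{\langle e,\mu\rangle}{(1-2\theta)\ell_m}=N+\frac{n+1}{(1-2\theta)\ell_m}.$$
Take expectations, note that $\ell_m\sim\ell_n$, and let $\theta\to0$.

*Proof of (5).* Let $\varphi(x)=(b+|x|^2)^\theta$, with $b\ge1$ to be chosen. Put $s=b+|x|^2$ and $t=(2x\cdot S_1+1)/s$. Then $Et=1/s$, $Et^2\ge|x|^2/s^2$ and $|t|\le3/\sqrt s$. On $t>-1$, the function $(1+t)^\theta$ lies below its third-order Taylor polynomial. Therefore
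$$D(x):=\frac{E\varphi(x+S_1)}{\varphi(x)}-1=E(1+t)^\theta-1\le\frac\theta s-\frac{\theta(1-\theta)|x|^2}{2s^2}+\frac{27}{s^{3/2}}.$$
Applying $y-y^2/2\le1/2$ to $y=|x|^2/s\le1$, we obtain
$$|x|^2D(x)\le\frac{\theta(1+\theta)}2+\frac{27}{\sqrt b},\qquad\text{and also}\qquad D(x)\le\frac{28}b.$$

Let $\kappa=\theta(1+2\theta)\pi^2/4$, so that $\kappa|x|^2g(x)\to\theta(1+2\theta)/2$ as $|x|\to\infty$. For all large $b$, the first bound gives $D\le\kappa g$ outside a finite set independent of $b$, and the second gives it on that set. Fix such a $b$. Then
$$\varphi(S_m)\exp\Big(-\kappa\sum_{0\le j<m}g(S_j)\Big)$$
is a supermartingale, so $E[\varphi(S_m)e^{-\kappa U_m}]\lesssim1$.

Since $1/\varphi\lesssim g^\theta$, Jensen's inequality and (2) give $E[1/\varphi(S_m)]\lesssim m^{-\theta}$. By Cauchy–Schwarz, $Ee^{-\kappa U_m/2}\lesssim m^{-\theta/2}$. Markov's inequality now bounds the probability in (5) by a constant times $m^{\theta(1-4\theta^2)/2-\theta/2}=m^{-2\theta^3}$. ∎

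## 4. Moments of the cross term

Let $S'$ be an independent copy of $S$, with ranges $R'_n$. Define the nondecreasing sequence
$$a_n=\sup_zE\chi(R_n,z+R'_n)\le n+1.$$

**Lemma 3.** We have $a_n\lesssim n/\log^2(2n)$ for $n\ge1$, and
$$\limsup_{n\to\infty}\frac{\ell_n^2}{n}\,a_n\le\frac{16\log2}{\pi^2}.$$

*Proof.* Cut each of two walks of length $Km$ into $K$ blocks of $m$ steps, numbered $0,\dots,K-1$. By subadditivity, $\chi(R_{Km},z+R'_{Km})$ is at most the sum of the cross terms of all pairs $(i,j)$ of blocks.

The pair $(0,0)$ contributes at most $a_m$ in expectation. For any other pair, use the upper bound of Lemma 1. Seen from their starting points, the two blocks are independent copies of $R_m$. They are also independent of $S_{im}-S'_{jm}$, which has the law of $S_{(i+j)m}$. Averaging first over this displacement gives
$$a_{Km}\le a_m+2c_m^2\sum_{\substack{0\le i,j<K\\ i+j>0}}q_{(i+j)m}.\tag{6}$$

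With $K=2$, Lemma 2 and (2) give $a_{2m}\le a_m+O(m/\log^2(2m))$. Summing along powers of two and using monotonicity proves the first claim.

Now fix $K$ and take $m=\lceil n/K\rceil$ in (6). This gives
$$\limsup_n\frac{\ell_n^2}{n}\,a_n\le O(1/K)+\frac8{\pi^2K}\sum_{\substack{0\le i,j<K\\ i+j>0}}\frac1{i+j}.$$
As $K\to\infty$, the right side tends to $\frac8{\pi^2}\int_0^1\!\int_0^1\frac{ds\,dt}{s+t}=\frac{16\log2}{\pi^2}$. ∎

**Lemma 4.** For all integers $p,m\ge1$, $\ E[\chi(R_m,R'_m)^p]\le(p!)^2a_m^p$.

*Proof.* Let $\nu=\nu_\Lambda$ with $\Lambda=\{|x|\le2m\}$. For a path $\omega$, let $T(\omega)$ be the first time $S$ visits a site of $\omega$. By (4) and the independence of $S$ and $S'$,
$$E[\chi(R_m,R'_m)^p]=\int P\big(T(\omega_1),\dots,T(\omega_p)\le m\big)^2\,d\nu^{\otimes p}.$$
Split according to the order of the $p$ times. By the triangle inequality in $L^2(\nu^{\otimes p})$, the integral is at most $(p!)^2\|F_p\|^2$, where
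$$F_p(\omega_1,\dots,\omega_p)=P\big(T(\omega_1)\le\dots\le T(\omega_p)\le m\big).$$

For $|z|\le m$, put $f_z(\omega)=P(z+R_m\text{ meets }\omega)$. By (4) and translation invariance of $\chi$,
$$\|f_z\|_{L^2(\nu)}^2=E\chi(z+R_m,z+R'_m)\le a_m.$$
For $p\ge2$, the strong Markov property at $T(\omega_{p-1})$ gives
$$F_p\le\sum_{|z|\le m}P\big(T(\omega_1)\le\dots\le T(\omega_{p-1})\le m,\ S_{T(\omega_{p-1})}=z\big)\,f_z(\omega_p).$$
The coefficients do not depend on $\omega_p$, and they sum to $F_{p-1}$. Hence $\int F_p^2\,\nu(d\omega_p)\le a_mF_{p-1}^2$. Since $F_1=f_0$, induction gives $\|F_p\|^2\le a_m^p$. ∎

## 5. The dyadic series and the strong law

For a closed interval $J\subset[0,1]$, let $R_n(J)=\{S_{nt}:t\in J\}$. This is the range of a deterministic number of steps, either $\lfloor n|J|\rfloor$ or $\lceil n|J|\rceil$. Intervals with disjoint interiors use disjoint sets of steps. Put
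$$\chi_n(I)=\chi\big(R_n(I^-),R_n(I^+)\big),\qquad Z_{n,k}=\frac{\ell_n^2}{n}\sum_{I\in\mathcal D_k}\big(\chi_n(I)-E\chi_n(I)\big).$$

If $|I|\le1/n$, then $R_n(I)$ uses at most one step, so its capacity is deterministic by lattice symmetry. Thus $Z_{n,k}=0$ when $2^k\ge n$, and iterating the definition of $\chi$ gives the exact identity
$$\frac{\ell_n^2}{n}(C_n-c_n)=-\sum_{k\ge0}Z_{n,k}.\tag{7}$$

Seen from the walk's position at the midpoint of $I$, the sets $R_n(I^\pm)$ are ranges of independent walks. By monotonicity of $\chi$,
$$\chi_n(I)\ \text{ is stochastically dominated by }\ \chi(R_m,R'_m),\qquad m=\lceil n|I|/2\rceil.\tag{8}$$

The $2^k$ summands of $Z_{n,k}$ are independent. When $2^k<n$, the corresponding $m$ satisfies $m\le n2^{-k}$ and $\log n\le(k+1)\log(2m)$. Lemmas 3 and 4 therefore give, uniformly in $n$ and $k$,
$$\|Z_{n,k}\|_2\le\frac{\ell_n^2}{n}\,2^{k/2}\cdot2a_m\lesssim(k+1)^2\,2^{-k/2}.\tag{9}$$

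**Proof of (a).** By (7), (9) and Lemma 2, $\operatorname{Var}(C_n/c_n)\lesssim(\log n)^{-2}$. For any $\rho>1$, this is summable along $n=\lfloor\rho^j\rfloor$. By Chebyshev's inequality and Borel–Cantelli, $\ell_nC_n/n\to1$ almost surely along that sequence. Since $C_n$ is nondecreasing, all limit points of the full sequence lie in $[1/\rho,\rho]$. Let $\rho\downarrow1$ through rationals. ∎

## 6. The limit of the cross term

From now on, work under a coupling as in (F3).

**Proposition 5.** For each dyadic interval $I$,
$$Y_n:=\frac{\ell_n^2}{n}\chi_n(I)\longrightarrow16X(I)\qquad\text{in }L^2.$$

*Proof.* **Step 1: the equilibrium measure is asymptotically uniform in time.** Write $I=[u,v]$ and $e=e_{R_n(I)}$. For $x\in R_n(I)$, let $\tau(x)=\min\{t\in I:S_{nt}=x\}$. Define a measure on $I$ by
$$\eta_n=\frac{\ell_n}{n}\sum_{x\in R_n(I)}e(x)\,\delta_{\tau(x)}.$$
By (3), every closed interval $J\subset I$ satisfies
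$$\eta_n(J)\le\frac{\ell_n}{n}\operatorname{Cap}R_n(J),$$
with equality for $J=I$. By (a), the right side tends to $|J|$ in probability. Apply this to $[u,t]$, $[t,v]$ and $I$. Since $\eta_n([u,t])\ge\eta_n(I)-\eta_n([t,v])$, we obtain
$$\eta_n([u,t])\to t-u\quad\text{in probability, for every }t\in I.$$
By a diagonal argument over rational $t$, every subsequence has a further subsequence along which, almost surely, $\eta_n$ converges weakly to Lebesgue measure on $I$.

**Step 2: a pathwise lower bound.** Split $e=\alpha+\alpha'$ according to whether $\tau(x)\in I^-$ or not. Let $Q$ be the interior of $I^-\times I^+$. Lemma 1 gives
$$Y_n\ge2\iint_Q n\,g(S_{ns}-S_{nt})\,\eta_n(ds)\,\eta_n(dt).$$

Fix $M<\infty$. Then
$$\sup_{x\in\mathbb Z^4}\big|M\wedge ng(x)-M\wedge16G(2x/\sqrt n)\big|\to0.$$
Indeed, $16G(2x/\sqrt n)=4nG(x)$ and $g\sim4G$ at infinity, while on any fixed finite set both terms eventually equal $M$. The function $M\wedge16G$ is uniformly continuous. So (F3) shows that, almost surely,
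$$M\wedge ng(S_{ns}-S_{nt})\to M\wedge16G(\beta_s-\beta_t)\quad\text{uniformly in }s,t.$$

The limit is continuous and nonnegative, and $Q$ is open. Along a subsequence as in Step 1, the portmanteau theorem therefore gives
$$\liminf Y_n\ge2\iint_Q M\wedge16G(\beta_s-\beta_t)\,ds\,dt.$$
Letting $M\to\infty$ yields $\liminf Y_n\ge16X(I)$ almost surely along that subsequence. Hence, along the full sequence,
$$(16X(I)-Y_n)^+\to0\quad\text{in probability.}\tag{10}$$

**Step 3: the means match.** Since $EG(\beta_s-\beta_t)=1/(4\pi^2|t-s|)$,
$$16\,EX(I)=\frac8{\pi^2}\int_{I^-}\!\int_{I^+}\frac{dt\,ds}{t-s}=\frac{8\log2}{\pi^2}\,|I|.$$
This is finite, so (10) also holds in $L^1$ by dominated convergence. On the other hand, (8) and Lemma 3 give
$$\limsup_n EY_n\le\frac{|I|}2\cdot\frac{16\log2}{\pi^2}=16\,EX(I).$$
Consequently,
$$E|Y_n-16X(I)|=EY_n-16\,EX(I)+2E(16X(I)-Y_n)^+\to0.$$
By (8) and Lemmas 3 and 4, $(Y_n)$ is bounded in $L^4$. So the convergence holds in $L^2$. ∎

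**Proof of (b).** By Proposition 5, for each fixed $k$,
$$Z_{n,k}\to Z_k:=16\sum_{I\in\mathcal D_k}\big(X(I)-EX(I)\big)\quad\text{in }L^2.$$
The summable bound (9) passes to $Z_k$, so the series (1) converges in $L^2$. The same bound lets us take the limit term by term in (7):
$$\frac{\ell_n^2}{n}(C_n-c_n)\to-16\gamma\quad\text{in }L^2.$$
Since $16(\pi^2/8)^2=\pi^4/4$, this is the stated limit. Convergence in $L^2$ implies convergence in law and convergence of the variance. ∎

**Proof of (c).** Let $X=X([0,1])$. On the event $\sup_{t\le1}|\beta_t|\le r$, we have $X\ge1/(16\pi^2r^2)$. By (F4), for $\lambda>0$,
$$Ee^{\lambda X}\ge\exp\Big(\frac{\lambda}{16\pi^2r^2}-\frac{C}{r^2}\Big).$$
Letting $r\to0$ shows that $Ee^{\lambda X}=\infty$ for $\lambda>16\pi^2C$.

By (1) and Brownian scaling,
$$X=EX+\gamma-\tfrac12\gamma'-\tfrac12\gamma'',$$
where $\gamma'$ and $\gamma''$ are the copies of $\gamma$ built from the two rescaled halves of the path. If $Ee^{\lambda\gamma}$ were finite for every real $\lambda$, Hölder's inequality would give the same for $X$, a contradiction. ∎
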